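\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Mc}{\overline{M}}
\newcommand{\Cb}{\overline{\mathcal C}}
\newcommand{\Jb}{\overline{\mathcal J}}
\newcommand{\Jc}{\overline{J}}
\newcommand{\JJ}{\mathfrak J}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathbf G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ns}{\mathrm{ns}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
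\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{The isomorphism classes of compactified universal Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify compactified universal Jacobians up to abstract isomorphism, for every positive genus and every number of marked points. Two of them are isomorphic exactly when their stability conditions differ, away from separating nodes, by tensor product, duality and relabeling of the markings. This removes the general type hypothesis from a theorem of Kass--Pagani, and it covers the compactifications that are not fine or not projective. We then count the stability polytopes of Kass--Pagani up to a factor $e^{O(n)}$, uniformly in the genus. Finally we find the growth rate of the number of all compactified universal Jacobians (solving asymptotically a problem of Pagani--Tommasi).
\end{abstract}

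\maketitle

\section{Introduction}

In this paper we determine when two compactified universal Jacobians are isomorphic, and how many of them there are. The universal Jacobian $\mathcal J^d_{g,n}$ parameterizes line bundles of degree $d$ on smooth $n$-pointed curves of genus $g$. It can be extended to a proper family over $\Mb_{g,n}$ by adding rank~$1$ torsion-free sheaves, and the extension depends on a stability condition.

Following Oda--Seshadri \cite{OS}, Kass--Pagani \cite{KP} constructed an affine space $V^d_{g,n}$ of such conditions. Their main theorem gives the equations of the hyperplanes that cut $V^d_{g,n}$ into \emph{stability polytopes}, and each polytope gives a smooth proper Deligne--Mumford stack $\Jb_{g,n}(\phi)$. Further compactifications were found by Pagani--Tommasi \cite{PT} and Fava \cite{Fava}. Fava--Pagani--Viviani \cite{FPV} then classified all of them, fine or not, by combinatorial data $\sigma$ that we call \emph{stability functions}. We write $\Jb_{g,n}(\sigma)\to\Mb_{g,n}$ for the corresponding Deligne--Mumford stack and $\Jc_{g,n}(\sigma)$ for its coarse moduli space.

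Both \cite{KP} and \cite{FPV} decide when two compactifications are isomorphic \emph{over $\Mb_{g,n}$}. Our main result treats arbitrary isomorphisms. Let $\G_{g,n}$ be the group generated by tensor products with line bundles on the universal smooth curve, by duality, and by permutations of the markings. It acts on the nonseparating parts $\sigma^{\ns}$ of stability functions (see Section~\ref{background}).

\begin{theorem*}
Let $g,g'\ge1$. The spaces $\Jc_{g,n}(\sigma)$ and $\Jc_{g',n'}(\sigma')$ are isomorphic if and only if $(g,n)=(g',n')$ and $\sigma^{\ns}$, $\sigma'^{\ns}$ lie in the same orbit of $\G_{g,n}$. The same holds for the stacks. Unless $(g,n)$ is $(1,1)$ or $(1,2)$, every isomorphism of the spaces is induced by an element of $\G_{g,n}$.
\end{theorem*}

This is Theorem~\ref{main}, and the two exceptions are necessary (Remark~\ref{exceptions}). The earlier results on abstract isomorphisms identify the forgetful map with the Iitaka fibration. Kass--Pagani do so when $\Mc_{g,n}$ is of general type, and deduce that in this range the $\Jb_{g,n}(\phi)$ are not all isomorphic, which answered a question of Melo \cite[Section~6.2]{KP}. For $n=0$ and $g\ge12$ the method even classifies birational maps \cite{BFV,CMKV}. It cannot work when the Kodaira dimension is negative. We recover the forgetful map from the singular locus instead. As a consequence (Corollary~\ref{melo}), the $\Jb_{g,n}(\phi)$ with $g\geq 1$ are all isomorphic exactly when $(g,n)$ is one of
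\begin{equation}\label{list}
(1,1),\ (1,2),\ (1,3),\ (2,0),\ (2,1),\ (3,0),\ (4,0).
\end{equation}

The theorem makes the number of isomorphism classes a combinatorial quantity. We first estimate it for the polytope decomposition of \cite{KP}.

\begin{theorem*}
For $g,n\ge1$, let $P_{g,n}$ be the number of stability polytopes in $V^d_{g,n}$ modulo translation by line bundles, and let $I_{g,n}$ be the number of isomorphism classes of stacks $\Jb_{g,n}(\phi)$. With absolute implied constants,
\[
P_{g,n}=\frac{g^{n+1}\,2^{n^2}}{(n!)^{1/2}}\,e^{O(n)},\qquad
I_{g,n}=\frac{g^{n+1}\,2^{n^2}}{(n!)^{3/2}}\,e^{O(n)}.
\]
\end{theorem*}

This is Theorem~\ref{polytopes}. The stability hyperplanes include the resonance arrangement, which has $2^{(1+o(1))n^2}$ chambers (see \cite{GMP}). Our lower bound adapts to a periodic arrangement the method used by Zuev \cite{Zuev} and Kahn--Koml\'os--Szemer\'edi \cite{KKS} to count threshold functions.

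The full family of compactifications is much larger. Let $I^{(1)}_{g,n}$ be the number of isomorphism classes of fine compactified universal Jacobians, and let $I^{(2)}_{g,n}$ be the number of isomorphism classes of all the $\Jc_{g,n}(\sigma)$.

\begin{theorem*}
Let $t\in\{1,2\}$, let $g,n\ge1$, and let $g+n\to\infty$. Then $\log I^{(t)}_{g,n}\asymp g^22^n/(g+\sqrt n)$. More precisely,
\begin{equation}\label{asymptotics}
\log I^{(t)}_{g,n}\sim
\begin{cases}
\binom{g+1}{2}\binom{n-1}{\lfloor (n-1)/2\rfloor}\log(1+t)&\text{if } g^2/n\to0,\\[1ex]
2^{n-1}g\,\log(1+\sqrt t)&\text{if } g^2/n\to\infty.
\end{cases}
\end{equation}
\end{theorem*}

This is Theorem~\ref{functions}. Pagani--Tommasi \cite{PT} asked for the number of translation classes of fine compactifications when $g=1$, and we show that it satisfies the same formula. By a theorem of Viviani \cite{Viv}, the projective fine compactifications are the $\Jb_{g,n}(\phi)$. Hence the proportion of fine compactifications that are projective tends to zero. We do not determine the factors $e^{O(n)}$ in the second theorem, nor the leading constant in the third when $g^2$ and $n$ are comparable.

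\subsection{Organization of the paper}
Section~\ref{background} recalls stability functions and stability polytopes. In Section~\ref{singular} we describe the singular locus of $\Jc_{g,n}(\sigma)$ in codimension~$2$, and in Section~\ref{isomorphisms} we use it to prove Theorem~\ref{main}. Sections~\ref{countpolytopes} and~\ref{countfunctions} contain the two counting theorems. Section~\ref{applications} applies Theorem~\ref{main} to automorphism groups, to Caporaso's spaces and to Melo's question. Two combinatorial lemmas are proved in the Appendix.

\subsection{Conventions}
We work over $\mathbb C$. By the Lefschetz principle the results hold over any algebraically closed field of characteristic~$0$. We assume $g\ge1$ and $2g-2+n>0$, and we put $[n]=\{1,\dots,n\}$ and $x_A=\sum_{i\in A}x_i$. A \emph{sheaf} on a nodal curve $C$ is torsion-free of rank~$1$. For a subcurve $C_0$, we write $I_{C_0}$ for the restriction of the sheaf $I$ modulo torsion. The generalized Jacobian is $\Pic^{\underline0}(C)$. A \emph{vine curve} has two components, both smooth. A curve is \emph{treelike} if every node lying on two components is separating.

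\section{Background}\label{background}

\subsection{Stability functions}
A subcurve $C_0$ of a stable pointed curve is \emph{biconnected} if $C_0$ and its complement $C_0^c$ are nonempty and connected. Its \emph{type} is $\tau=(e;h,A)$, where $e=\#(C_0\cap C_0^c)$, $h$ is the arithmetic genus of $C_0$, and $A\subseteq[n]$ is its set of markings. We write $\tau^c$ for the type of $C_0^c$ and set $\ell(\tau)=2h-2+e$. The type is \emph{separating} if $e=1$. A \emph{triangle} is the triple of types of the components of a stable curve with three smooth components that meet pairwise. No triangle contains a separating type.

\begin{definition}\label{stabilityfunction}
A \emph{stability function} consists of an integer $\chi$ and a function $\sigma$ from types to $\frac12\Z$ such that
\begin{enumerate}
\item $\sigma(\tau)+\sigma(\tau^c)=\chi$ for all $\tau$;
\item for every triangle $(\tau_1,\tau_2,\tau_3)$, we have $|\sum\sigma(\tau_i)-\chi|\le\frac12$, and the number of $i$ with $\sigma(\tau_i)\in\Z$ is not $2$.
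\end{enumerate}
It is \emph{fine} if it takes no integer value. Its \emph{nonseparating part} $\sigma^{\ns}$ consists of $\chi$ and the values on nonseparating types.
\end{definition}

The rule $\sigma\mapsto\lceil\sigma\rceil$ is a bijection onto the V-functions of \cite{FPV}. A sheaf $I$ with $\chi(I)=\chi$ is \emph{$\sigma$-semistable} if $\chi(I_{C_0})\ge\sigma(\tau)$ for every biconnected $C_0$, where $\tau$ is the type of $C_0$. It is \emph{$\sigma$-stable} if all these inequalities are strict. Let $\JJ(\sigma)$ be the stack of $\sigma$-semistable sheaves on stable pointed curves.

\begin{fact}\label{basic}
\begin{enumerate}
\item The stack of all sheaves of Euler characteristic $\chi$ over $\Mb_{g,n}$ is smooth and irreducible \cite{CMKVlocal}. (This also holds for $g=0$.)
\item The $\JJ(\sigma)$ are exactly the open substacks that have a proper relative good moduli space $\Jb_{g,n}(\sigma)\to\Mb_{g,n}$. For fine $\sigma$, the map $\JJ(\sigma)\to\Jb_{g,n}(\sigma)$ is a $\mathbb G_m$-gerbe \cite[Theorem~A]{FPV}. Proper good moduli spaces also exist for the analogous stability conditions on the biconnected subcurves of any family of nodal curves \cite[Theorem~A]{FPVfamilies}.
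\item Let $C$ be a vine curve with $e\ge2$ nodes. Near $C$, the $\sigma$-stable sheaves form a $\mathbb G_m$-gerbe over an open substack of $\Jb_{g,n}(\sigma)$. The remaining points over $C$, if any, are represented by direct sums of line bundles of fixed degrees on the two components, and they form a locus of dimension $g-e+1$ \cite{OS,FPVfamilies}.
\end{enumerate}
\end{fact}

Thus $\Jb_{g,n}(\sigma)$ and the algebraic space $\Jc_{g,n}(\sigma)$ are proper, normal and irreducible of dimension $4g-3+n$. The fiber over a curve $C$ is covered by finitely many orbits of $\Pic^{\underline0}(C)$, so it has pure dimension $g$.

The following lemma is essentially contained in \cite{FPV} and \cite[Proposition~2.4]{Viv}. We prove it in the form that we need.

\begin{lemma}\label{separating}
\begin{enumerate}
\item If $\sigma^{\ns}=\sigma'^{\ns}$, the identity of the universal Jacobian extends to an isomorphism $\Jb_{g,n}(\sigma)\cong\Jb_{g,n}(\sigma')$.
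\item Over treelike curves $\Jb_{g,n}(\sigma)$ is a smooth stack, and each fiber is the product of the compactified Jacobians of the components.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\sigma(\tau)\in\Z$ for a separating type $\tau\ne\tau^c$. Define $\sigma^+$ by adding $\frac12$ to $\sigma(\tau)$ and subtracting $\frac12$ from $\sigma(\tau^c)$. The inclusion $\JJ(\sigma^+)\subseteq\JJ(\sigma)$ induces a proper birational map $u$ of good moduli spaces. We claim that $u$ is injective on the fiber over any curve $C$, and so is an isomorphism.

Let $N$ be the set of nodes of $C$ that bound a subcurve of type $\tau$. A $\sigma^+$-semistable sheaf is locally free at $N$, since otherwise its Euler characteristics on the two sides of such a node would sum to $\chi$. Given any $I$ that is locally free at $N$, pull it back to the normalization at $N$, twist it down at the preimage of each node on the side of type $\tau$, and push it forward. The result $\gr I$ is an isotrivial specialization of $I$. The map $I\mapsto\gr I$ is a homeomorphism onto the closed set of sheaves that are locally free at no point of $N$. It lowers $\chi(I_{C_0})$ by $1$ when $C_0$ has type $\tau$, and preserves it for every other biconnected $C_0$. Hence $I$ is $\sigma^+$-semistable if and only if $\gr I$ is $\sigma$-semistable. So distinct closed points of $\JJ(\sigma^+)_C$ specialize to distinct closed points of $\JJ(\sigma)_C$, which proves the claim.

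For (1), note that $\sigma(\tau)=\sigma'(\tau)=\chi/2$ if $\tau=\tau^c$. By the claim we may assume that all other separating values are not integers. Then $\JJ(\sigma)$ and $\JJ(\sigma')$ differ by tensoring with components of the universal curve over the boundary divisors.

If $\tau=\tau^c$, the two sides of the node can be distinguished \'etale locally on $\Mb_{g,n}$, and the argument above applies there. So over treelike curves $\Jb_{g,n}(\sigma)$ is \'etale locally fine. It then parameterizes the sheaves that are locally free at the separating nodes and have prescribed degrees on the components. This gives (2).
\end{proof}

\subsection{The group action}
Let $\Lambda$ be the free abelian group of line bundles $\omega^b(\sum a_ip_i)$, where we take $b=0$ if $g=1$, and put
\[
\G_{g,n}=\Lambda\rtimes(\{\pm1\}\times S_n).
\]
Tensoring with $\omega^b(\sum a_ip_i)$ adds its degree to $\chi$ and adds $b\,\ell(\tau)+a_A$ to $\sigma(\tau)$. The duality $I\mapsto\mathcal Hom(I,\omega)$ changes the signs of $\chi$ and $\sigma$, and $S_n$ permutes the markings. By Lemma~\ref{separating}, an element of $\G_{g,n}$ that carries $\sigma^{\ns}$ to $\sigma'^{\ns}$ induces an isomorphism $\Jb_{g,n}(\sigma)\to\Jb_{g,n}(\sigma')$. For the converse we use the following results.

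\begin{fact}\label{known}
\begin{enumerate}
\item If $2g-2+n\ge3$, then $\Aut(\Mc_{g,n})=S_n$ \cite{Mas}.
\item A birational map $\mathcal J^d_{g,n}\dashrightarrow\mathcal J^{d'}_{g,n}$ over $\mathcal M_{g,n}$ has the form $L\mapsto L^{\pm1}\otimes M$ with $M\in\Lambda$ \cite[Corollary~6.1]{KP}.
\item The Jacobian of a very general curve has endomorphism ring $\Z$, so its N\'eron--Severi group is generated by the theta divisor \cite{BL}.
\end{enumerate}
\end{fact}

\subsection{The stability polytopes}\label{polytopebackground}
We restate \cite[Theorem~2]{KP} with $\chi=d+1-g$. The space $V^d_{g,n}$ is a product of two factors. The first is divided into cubes, which are permuted transitively by twisting with boundary components. The second is
\[
\{(y,x_1,\dots,x_n):\ (2g-2)y+x_{[n]}=\chi\},
\]
with $y$ omitted if $g=1$. It is divided by the hyperplanes $\ell(\tau)y+x_A\in\Z$, for $\tau=(e;h,A)$ nonseparating. For $\phi$ in a polytope we have $\Jb_{g,n}(\phi)=\Jb_{g,n}(\sigma)$, where $\sigma(\tau)=\lfloor\ell(\tau)y+x_A\rfloor+\frac12$ on nonseparating types. The group $\G_{g,n}$ acts on $(y,x)$ by integer translations, by a global sign, and by permuting the $x_i$.

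Suppose that $n\ge1$ and put $m=n-1$. Since $\tau$ and $\tau^c$ give the same hyperplanes, we can eliminate $x_n$. The arrangement becomes
\begin{equation}\label{walls}
\ell y+x_A\in\Z\qquad\text{for } 0\le\ell\le2g-2,\ A\subseteq[m],\ (\ell,A)\ne(0,\emptyset).
\end{equation}
The number $P_{g,n}$ counts its chambers modulo integer translations, or equivalently its chambers in the open unit cube. It does not depend on $d$.

\section{The singular locus}\label{singular}

In this section we find the components of codimension $2$ of the singular locus of a compactified universal Jacobian, and we compute its canonical class. For $n=0$, much more detailed results are in \cite{BFV,CMKV}. We write $\X=\Jb_{g,n}(\sigma)$ and $X=\Jc_{g,n}(\sigma)$, and we let $f\colon X\to\Mc_{g,n}$ be the forgetful map. The stabilizer of a point of $\X$ is its stabilizer for the action of $\Aut(C,p_i)$ on the fiber $\X_C$.

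\begin{lemma}\label{faithful}
The stack $\X$ is smooth outside a locus of codimension at least $3$. If $C$ has at most two nodes, no nontrivial automorphism of $(C,p_i)$ fixes a component of $\X_C$ pointwise.
\end{lemma}

\begin{proof}
A curve with at most two nodes is treelike or is a vine curve with two nodes. The first claim thus follows from Lemma~\ref{separating} and Fact~\ref{basic}. These also show that each component of $\X_C$ contains a free orbit of $\Pic^{\underline0}(C)$. An automorphism that fixes this orbit pointwise acts trivially on $\Pic^{\underline0}(C)$. But $\Aut(C,p_i)$ acts faithfully on that group. Indeed, forgetting markings is representable, so it suffices to know this on $\Mb_g$ \cite[Theorem~1.13]{DM} and on $\Mb_{1,1}$, where it is clear.
\end{proof}

Assume now that $2g-2+n\ge3$. We describe $X$ over the divisor of curves $E\cup C'$ with an unmarked elliptic tail $E$. By Lemma~\ref{separating} we may assume that $\sigma(1;1,\emptyset)\notin\Z$. A semistable sheaf is then locally free at $E\cap C'$ and has a fixed degree on $E$. The remaining inequalities involve only its restriction to $C'$. Sheaves of fixed degree on $E$, trivialized at the node, are parameterized by $E$ itself. So the pullback of $\JJ(\sigma)$ along the gluing map $\Mb_{1,1}\times\Mb_{g-1,n+1}\to\Mb_{g,n}$ is $\Cb_{1,1}\times\mathfrak Y$. Here $\Cb_{1,1}$ is the universal curve, and $\mathfrak Y$ is open in a stack of sheaves over $\Mb_{g-1,n+1}$. The gluing map is finite, so by \cite[Lemma~4.14, Theorem~4.16]{Alp} the stack $\mathfrak Y$ has a good moduli space $Y$ and we obtain a finite map
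\[
\nu\colon S\times Y\to X,
\]
where $S=\Mc_{1,2}$ is the coarse space of $\Cb_{1,1}$. The space $Y$ is proper, normal and irreducible, and its fibers over $\Mc_{g-1,n+1}$ have dimension $g-1$. The general curve $E\cup C'$ has only one unmarked elliptic tail, so $\nu$ is injective over the general such curve.

Let $\iota$ be the elliptic involution of $E$, extended by the identity of $C'$. Its fixed points sweep out two disjoint irreducible curves in $S$: the zero section $R_0$, and the closure $R_1$ of the points of order $2$. They are the modular curves $X(1)$ and $X_1(2)$ up to normalization, so both are rational. Put $Z_i=\nu(R_i\times Y)$. This locus has codimension $2$ in $X$, and its normalization is $\PP^1\times Y$.

\begin{proposition}\label{codimtwo}
Assume $2g-2+n\ge3$. The locus in $\X$ with nontrivial stabilizer has codimension $2$. The components of codimension $2$ of the singular locus of $X$ are $Z_0$ and $Z_1$.
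\end{proposition}

\begin{proof}
Let $W\subseteq\X$ be closed and irreducible of codimension at most $2$, with a nontrivial element $\gamma$ in its generic stabilizer. Let $(C,p_i)$ be general in the image of $W$, so that $C$ has at most two nodes. The general point of $\Mb_{g,n}$ has no automorphisms. By Lemma~\ref{faithful}, the image of $W$ is therefore a divisor and $\gamma$ fixes a divisor in $\X_C$.

Suppose that $C$ is smooth. Then $C/\langle\gamma\rangle$ has genus $g-1$, and the markings are fixed points of $\gamma$. By Riemann--Hurwitz, $g\le3$ and such pointed curves depend on at most $g$ parameters. They do not form a divisor, because $3g-3+n\ge g+2$.

Hence $C$ is general in a boundary divisor. As $2g-2+n\ge3$, the only such curve with a nontrivial automorphism is $E\cup C'$, and $\gamma=\iota$. So $W$ maps onto $Z_0$ or $Z_1$. Conversely, $\iota$ fixes every point over $Z_0\cup Z_1$.

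At the image of a smooth point of $\X$ with stabilizer $G$, the space $X$ is thus a quotient of a smooth germ by an action of $G$ that is free in codimension $1$. Such a quotient is singular exactly when $G\ne1$. We conclude by Lemma~\ref{faithful}.
\end{proof}

We will also use that this quotient germ determines $G$, as the local fundamental group of its smooth locus \cite{Prill}.

\begin{lemma}\label{canonical}
If $2g-2+n\ge3$ or $(g,n)=(2,0)$, then $K_X\sim_{\Q}f^*(14\lambda+\psi-2\delta)$, where $\psi=\sum\psi_i$ and $\delta$ is the total boundary class. In particular $K_X$ is $\Q$-Cartier.
\end{lemma}

\begin{proof}
The map $\X\to X$ is an isomorphism in codimension $1$. In the first case this is Proposition~\ref{codimtwo}. In the second it follows from Lemma~\ref{faithful}, because the hyperelliptic involution has finitely many fixed points on each Jacobian. Outside codimension $2$, the stack $\X$ is a torsor under the relative generalized Jacobian, so its relative canonical class is $\lambda$. Now add $K_{\Mb_{g,n}}=13\lambda+\psi-2\delta$.
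\end{proof}

\section{Isomorphisms of compactified universal Jacobians}\label{isomorphisms}

In this section we prove the main result.

\begin{theorem}\label{main}
Let $\sigma$ and $\sigma'$ be stability functions for $(g,n)$ and $(g',n')$. The following are equivalent:
\begin{enumerate}
\item the stacks $\Jb_{g,n}(\sigma)$ and $\Jb_{g',n'}(\sigma')$ are isomorphic;
\item the spaces $\Jc_{g,n}(\sigma)$ and $\Jc_{g',n'}(\sigma')$ are isomorphic;
\item $(g,n)=(g',n')$, and some element of $\G_{g,n}$ carries $\sigma^{\ns}$ to $\sigma'^{\ns}$.
\end{enumerate}
If $(g,n)\ne(1,1),(1,2)$, every isomorphism in (2) is induced by an element as in (3). If moreover $(g,n)\ne(2,0)$, this element is unique.
\end{theorem}

We fix an isomorphism $\alpha\colon X\to X'$ as in (2), and we mark with a prime the objects attached to $X'$. The idea is as follows. By Proposition~\ref{codimtwo}, $\alpha$ carries $\{Z_0,Z_1\}$ to $\{Z_0',Z_1'\}$. We show that it respects their rulings. The classes of the two rulings span a plane, and the $K_X$-trivial line in this plane is generated by an elliptic curve in a fiber of $f$. This forces $\alpha$ to send fibers to fibers.

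\begin{lemma}\label{rulings}
Assume $2g-2+n\ge3$ and $2g'-2+n'\ge3$. Let $\beta\colon\PP^1\times Y\to\PP^1\times Y'$ be the isomorphism that $\alpha$ induces between the normalizations of $Z_i$ and $\alpha(Z_i)$. For general $y\in Y$, the curve $\beta(\PP^1\times\{y\})$ has the form $\PP^1\times\{y'\}$.
\end{lemma}

\begin{proof}
An automorphism of order $4$ of the elliptic curve with $j=1728$ fixes the origin and one point of order $2$. So there is a point $s\in\PP^1$ such that the stabilizer at a general point of $\{s\}\times Y$ is $\Z/4$.

Let $D=\beta(\{s\}\times Y)$. Its projection to $Y'$ has codimension at most $1$. At a general point of $D$, the complement of the tail therefore has at most one node. The whole curve is treelike, so $\X'$ is smooth there. Comparing local fundamental groups, the stabilizer is cyclic of order $4$. It contains $\iota$, so a generator $\gamma$ satisfies $\gamma^2=\iota$. Since $\gamma$ commutes with $\iota$, it preserves the tail, which is the only component where $\iota$ acts nontrivially. Thus the tail has an automorphism of order $4$, and $j=1728$ on $D$. It follows that $D$ is a fiber of $\PP^1\times Y'\to\PP^1$.

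Each projection to $\PP^1$ is given by the complete linear system of a fiber. After composing with an automorphism of $\PP^1$, we may therefore assume that $\beta$ is an isomorphism over $\PP^1$. For a smooth point $y$, the curve $\beta(\PP^1\times\{y\})$ is the graph of a map $c$ from $\PP^1$ to the smooth locus of $Y'$. Comparing relative tangent bundles shows that $c^*T_{Y'}$ is trivial. So $dc\colon\mathcal O(2)\to c^*T_{Y'}$ vanishes, and $c$ is constant.
\end{proof}

\begin{proposition}\label{descent}
If $(g,n)\ne(1,1),(1,2)$, then $(g,n)=(g',n')$ and $\alpha$ covers an automorphism of $\Mc_{g,n}$.
\end{proposition}

\begin{proof}
We have $4g+n=4g'+n'$. So $(g',n')$ is not $(1,1)$ or $(1,2)$, and the only other pair with the same dimension as $(2,0)$ is $(1,4)$. We first show that $f'\alpha$ contracts a very general fiber of $f$.

Suppose that neither pair is $(2,0)$. The surface $S$ is $\Q$-factorial of Picard number $2$, with $R_0^2<0$ and $R_0\cdot R_1=0$. Hence $R_0,R_1$ is a basis of $N_1(S)$. So is $R_0,F$, where $F$ is a general fiber of $S\to\Mc_{1,1}$. Let $r_0,r_1,\varepsilon\in N_1(X)$ be the images of $R_0,R_1,F$ under $\nu(\,\cdot\,,y)$, for $y$ general. By Lemma~\ref{rulings}, $\alpha_*$ carries $\{r_0,r_1\}$ to $\{r_0',r_1'\}$. Therefore
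\[
\alpha_*\varepsilon=a\,r_0'+b\,\varepsilon'\qquad\text{for some }a,b\in\Q.
\]
On a family of elliptic tails over $\Mb_{1,1}$, the classes $\lambda,\psi,\delta$ have degrees $\frac1{24},0,\frac{11}{24}$. Lemma~\ref{canonical} gives $K_{X'}\cdot r_0'<0$ and $K_X\cdot\varepsilon=K_{X'}\cdot\varepsilon'=0$. Hence $a=0$.

Let $H$ be the pullback under $f'\alpha$ of an ample line bundle. We have shown that $H\cdot\varepsilon=0$. Over the curves of compact type, $\X$ is a torsor under a principally polarized abelian scheme. By Fact~\ref{known}(3), there is an integer $q$ such that $H$ is numerically $q$ times the polarization on a very general fiber, and hence on all of these fibers. A multiple of $\varepsilon$ is the class of an elliptic curve in one of them. So $q=0$, as required.

Suppose next that one pair, say $(g,n)$, is $(2,0)$. Let $A\to X$ be the finite map from a very general Jacobian onto the corresponding fiber, and let $h\colon A\to\Mc_{g',n'}$ be induced by $f'\alpha$. Since $A$ has Picard number $1$, every map from $A$ to a projective variety is finite or constant. If $(g',n')=(1,4)$, all the maps in
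\[
X'\to\Mc_{1,4}\to\Mc_{1,3}\to\Mc_{1,2}\to\Mc_{1,1}\to\text{point}
\]
have fibers of dimension $1$. Working from right to left, we find that $h$ is constant. Then $A$ maps finitely to a curve, which is absurd.

So $(g',n')=(2,0)$, and $h(A)$ meets $M_2$. The birational morphism $\Mc_2\to\PP(1,2,3,5)$ has $\Delta_1$ as a fiber \cite{Has}. If $h(A)$ met the $\Q$-Cartier divisor $\Delta_1$, the composite would contract a curve of $A$ without being constant. Hence $h^*\delta_1=0$. Lemma~\ref{canonical} gives $h^*(14\lambda-2\delta_0)\equiv0$, and Mumford's relation $10\lambda=\delta_0+2\delta_1$ then gives $h^*\lambda\equiv h^*\delta_0\equiv0$. So $h$ is constant.

In all cases, the image $\Gamma$ of $(f,f'\alpha)\colon X\to\Mc_{g,n}\times\Mc_{g',n'}$ is birational over $\Mc_{g,n}$. The fibers of $X\to\Gamma$ have dimension at least $g$, and those of $f$ have dimension $g$. So $\Gamma\to\Mc_{g,n}$ is finite, hence an isomorphism, and $f'\alpha$ factors through $f$. Applying this to $\alpha^{-1}$ as well, we see that $\alpha$ covers an isomorphism $\Mc_{g,n}\cong\Mc_{g',n'}$. The dimensions of the fibers give $g=g'$, and then $n=n'$.
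\end{proof}

The last ingredient is a variant of \cite[Lemma~6.13]{KP} and of the relative classification in \cite{FPV}.

\begin{lemma}\label{identity}
If $(g,n)=(g',n')$, $\chi=\chi'$, and $\alpha$ is the identity on a dense open subset of the universal Jacobian, then $\sigma^{\ns}=\sigma'^{\ns}$.
\end{lemma}

\begin{proof}
Let $C=C_0\cup C_0^c$ be a vine curve with $C_0$ of nonseparating type $\tau=(e;h,A)$. Let $B\to\Mb_{g,n}$ be a connected \'etale neighborhood of $C$ over which no curve has a separating node. The maps $\X_B\to X\times B$ and $\X'_B\to X'\times B$ are finite. So the closure in $\X_B\times_B\X_B'$ of the graph of the identity is finite and birational over both factors. By normality it defines an isomorphism $\X_B\cong\X'_B$.

Let $L$ be a general line bundle on $C$ of some $\sigma$-stable bidegree. By Fact~\ref{basic}(3), its image is a $\sigma'$-stable line bundle $L'$. Over a connected \'etale neighborhood $U$ of $[L]$ in $\X_B$, we obtain two families of line bundles that extend $L$ and $L'$ and agree on the generic fiber. We may take $U$ smooth over $B$, so that the total space of the curve over $U$ is regular. The two families then differ by a vertical divisor. The fibers over points of codimension $1$ are integral, so this divisor is pulled back from $U$. Hence $L$ and $L'$ have the same bidegree.

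By symmetry, $\sigma$ and $\sigma'$ have the same stable bidegrees on $C$. These are given by $\sigma(\tau)<\chi(L_{C_0})<\sigma(\tau)+e$. The set of integers in this interval is nonempty and has mean $\sigma(\tau)+e/2$. Therefore $\sigma(\tau)=\sigma'(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We saw in Section~\ref{background} that (3) implies (1), and (1) clearly implies (2). Let $\alpha\colon X\to X'$ be an isomorphism.

\emph{The case $2g-2+n\ge3$.} By Proposition~\ref{descent} and Fact~\ref{known}(1), $\alpha$ covers a unique permutation of the markings, and we may assume that it covers the identity. The general pointed curve has no automorphisms. By Fact~\ref{known}(2), $\alpha$ agrees generically with a unique element of $\Lambda\rtimes\{\pm1\}$. By Lemma~\ref{identity}, this element carries $\sigma^{\ns}$ to $\sigma'^{\ns}$.

\emph{The case $(2,0)$.} By Proposition~\ref{descent}, $\alpha$ sends the Kummer surface $\Pic^d(C)/\iota$ of a very general curve to another one, $\Pic^{d'}(C')/\iota$. Here $\iota$ is the hyperelliptic involution. The smooth locus of a Kummer surface has fundamental group $\Z^4\rtimes\{\pm1\}$, in which $\Z^4$ is characteristic. So the isomorphism has two lifts $\Pic^d(C)\to\Pic^{d'}(C')$, which differ by $\iota$. By Fact~\ref{known}(3) and the Torelli theorem, $C\cong C'$. Thus $\alpha$ covers the identity.

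By Fact~\ref{known}(3) again, exactly one of the lifts is a translation $L\mapsto L\otimes M$. It commutes with $\iota$, so $M^2=\omega^{d'-d}$. The class $M$ is determined by the effect of $\alpha$ on the $16$ singular points of the fiber, so it is invariant under monodromy. The monodromy orbits on the square roots of $\omega^{d'-d}$ have sizes $6$ and $10$ if $d'-d$ is odd, and sizes $1$ and $15$ if it is even. Hence $M$ is a power of $\omega$, and we conclude by Lemma~\ref{identity}.

\emph{The cases $(1,1)$ and $(1,2)$.} The dimension forces $(g',n')=(g,n)$. For $(1,1)$ there is only one orbit. For $(1,2)$ the nonseparating types are $\tau=(2;0,\{1\})$ and $\tau^c$, and they occur on a single curve $C$. There are two orbits, represented by $\sigma(\tau)=\frac12$ and $\sigma'(\tau)=0$, with the same $\chi$ and the same separating values. The space $X$ is projective \cite{Viv} and has quotient singularities, so it is $\Q$-factorial. The inclusion $\JJ(\sigma)\subset\JJ(\sigma')$ induces a morphism of threefolds $X\to X'$. It is an isomorphism away from $C$, and by Fact~\ref{basic}(3) it contracts one of the two curves over $C$. Being the target of a small contraction, $X'$ is not $\Q$-factorial. So $X\not\cong X'$.
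\end{proof}

\begin{remark}\label{exceptions}
The description of the isomorphisms fails in the two excluded cases. For $(1,1)$ we have $X=\Mc_{1,2}$, which is a toric surface \cite{Mas}. For $(1,2)$ and $\sigma(\tau)\in\Z$, the stack $\X$ is $\Cb_{1,1}\times_{\Mb_{1,1}}\Cb_{1,1}$ and the forgetful map is the first projection. Exchanging the two factors does not preserve this map.
\end{remark}

\section{The number of stability polytopes}\label{countpolytopes}

In this section we count the chambers of the arrangement \eqref{walls}. We assume $n\ge1$ and put $m=n-1$. By Theorem~\ref{main}, $I_{g,n}$ is the number of orbits of $\{\pm1\}\times S_n$ on the $P_{g,n}$ translation classes of chambers.

\begin{theorem}\label{polytopes}
Put $M_{g,n}=g^{n+1}2^{n^2}/\sqrt{n!}$. There is an absolute constant $c>0$ such that, for all $g,n\ge1$,
\[
c^nM_{g,n}\le P_{g,n}\le2M_{g,n}\qquad\text{and}\qquad
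\frac{P_{g,n}}{2\,n!}\le I_{g,n}\le\frac{2M_{g,n}}{(n-1)!}.
\]
\end{theorem}

The lower bound uses two results on uniformly random sign vectors.

\begin{fact}\label{random}
Each of the following holds with probability tending to $1$ as $q\to\infty$.
\begin{enumerate}
\item For a suitable absolute constant $c_0\ge1$, the span of $q-c_0$ independent random vectors $v_i\in\{\pm1\}^q$ contains no sign vector other than the $\pm v_i$ \cite{KKS}.
\item A random $q\times q$ sign matrix has $|\det|\ge\sqrt{q!}\,\exp(-29\sqrt{q\log q})$ \cite{TV}.
\end{enumerate}
\end{fact}

Put $r=m-c_0$. Call an $r\times m$ matrix $B$ with entries in $\{0,1\}$ \emph{good} if
\begin{itemize}
\item no row is a unit vector;
\item the rows are the only nonzero vectors of $\{0,1\}^m$ in the row span;
\item the matrix $B'$ formed by the last $r$ columns has $|\det B'|\ge3^{-r}\sqrt{r!}$.
\end{itemize}

\begin{lemma}\label{good}
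For large $m$, at least half of the $2^{mr}$ matrices are good.
\end{lemma}

\begin{proof}
A random $B$ satisfies the first condition with probability $1-o(1)$. From its rows $b_i$ form the sign matrix with rows $(1,\mathbf 1)$ and $(1,\mathbf 1-2b_i)$, where $\mathbf 1=(1,\dots,1)$. Random sign changes of the rows and columns turn it into a uniformly random $(r+1)\times(m+1)$ sign matrix. If $b$ is in the row span of $B$, then $(1,\mathbf 1-2b)$ is in the row span of the sign matrix. The minor on its first column and its last $r$ columns is $\pm2^r\det B'$. Now apply Fact~\ref{random}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{polytopes}]
When $g=1$ we add a coordinate $y$ with the hyperplanes $y\in\Z$. This does not change the count, and the arrangement now lies in $\R^n$ for every $g$.

\emph{Upper bounds.} Refine the arrangement by adding $x_i-x_j\in\Z$ for $i<j\le m$. Let $P'$ be the number of chambers of the refinement in the unit cube. The group $S_m$ permutes these chambers freely, so $P_{g,n}\le P'$ and $I_{g,n}\le P'/m!$.

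The refinement has the form $v\cdot z\in\Z$, where $v$ runs over a set of at most $N=2^ng$ integer vectors. The first coordinate of $v$ is at most $2g$ in absolute value, and the others are at most $1$. Move the hyperplanes to $v\cdot z\in\Z+\epsilon_v$, with small generic $\epsilon_v$. Every chamber survives and the new arrangement is simple. Taking the minimum of a generic linear form gives a bijection from its chambers to its vertices, compatible with translations. A set of $n$ independent normal vectors contributes $|\det|$ vertices modulo $\Z^n$. By the Cauchy--Schwarz inequality, the Cauchy--Binet formula and Hadamard's inequality,
\[
P'\le\sum_{\{v_1,\dots,v_n\}}|\det(v_1,\dots,v_n)|
\le\Bigl(\frac{N^n}{n!}\Bigr)^{1/2}\det\Bigl(\sum_v vv^{T}\Bigr)^{1/2}
\le\frac{2g\,N^n}{\sqrt{n!}}=2M_{g,n}.
\]

\emph{Lower bounds.} The bound for $I_{g,n}$ is clear. The hyperplanes with $A=\emptyset$ cut the interval $0<y<1$ at the fractions with denominator at most $2g-2$. This gives at least $c_1g^2$ subintervals, for an absolute $c_1>0$. Fix an irrational $y$ in one of them, and consider the arrangement $x_A\in\Z-\ell y$ induced on $(0,1)^m$. By convexity, its chambers lie in distinct chambers of \eqref{walls}. The hyperplanes with $A=\{i\}$ cut the range of $x_i$ into $2g-1$ intervals. Hence $P_{g,n}\ge c_1g^2(2g-1)^m$, which suffices for bounded $m$.

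Let $m$ be large. Cutting only the first $c_0$ coordinates divides the cube into $(2g-1)^{c_0}$ open boxes. Fix one such box $\Omega$. For a good $B$ and a vector $\vec\ell\in\{0,\dots,2g-2\}^r$, consider the flats
\[
\{x:\ Bx=\vec k-y\vec\ell\,\},\qquad\vec k\in\Z^r.
\]
No coordinate is constant on them, because the row span contains no unit vector. Choose generic values for the first $c_0$ coordinates within the range of $\Omega$. The congruence $Bx\equiv-y\vec\ell\pmod{\Z^r}$ then has $|\det B'|$ solutions with the other coordinates in $[0,1)$, and none of these coordinates is zero. The solutions give distinct vectors $\vec k$. So at least $|\det B'|$ of the flats meet $\Omega$.

Different vectors $\vec\ell$ give different flats, since $y$ is irrational. Good matrices with different sets of rows have different row spans, so they also give different flats. By Lemmas~\ref{good} and~\ref{flats},
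\[
P_{g,n}\ge c_1g^2\cdot(2g-1)^{c_0}\cdot\frac{2^{mr}}{2\,r!}\cdot(2g-1)^r\cdot\frac{\sqrt{r!}}{3^r}.
\]
Since $c_0+r=n-1$ and $mr=n^2-O(n)$, this is at least $c^nM_{g,n}$.
\end{proof}

\section{The number of stability functions}\label{countfunctions}

In this section we count all compactified universal Jacobians, by comparing stability functions with antichains in a poset. We keep $n\ge1$ and $m=n-1$. Let $N_1$ be the number of $\Lambda$-orbits of nonseparating parts of fine stability functions, and let $N_2$ be the same number for all stability functions.

\begin{theorem}\label{functions}
Let $t\in\{1,2\}$ and let $g+n\to\infty$. Then $\log I^{(t)}_{g,n}\sim\log N_t$. Both have order of magnitude $g^22^n/(g+\sqrt n)$, and both satisfy \eqref{asymptotics}.
\end{theorem}

\subsection{The poset of types}
We write a nonseparating type $(e;h,A)$ as $(h,k,A)$ with $k=h+e-2$, so that $\ell=h+k$. The nonseparating types with $n\notin A$ are the elements other than $0=(0,0,\emptyset)$ of the product poset
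\[
Q=T\times2^{[m]},\qquad T=\{(h,k):\ 0\le h\le k\le g-1\}.
\]
The atoms of $Q$ are the $(0,0,\{i\})$ and, if $g\ge2$, the element $(0,1,\emptyset)$.

Exactly one member of a triangle contains the marking $n$. So every triangle can be written as $(\tau,\eta,\tau'^c)$ with $\tau,\eta,\tau'\in Q\setminus\{0\}$, and we then call $\tau'$ a \emph{sum} of $\tau$ and $\eta$. In this case $\tau,\eta<\tau'$, because $h$ is the genus of the subcurve and $g-1-k$ is the genus of its complement. Both $\ell$ and $|A|$ are additive in sums.

Call $(a,b,c)\in(\frac12\Z)^3$ \emph{admissible} if $|c-a-b|\le\frac12$ and the number of integer entries is not $2$. By Definition~\ref{stabilityfunction}, for fixed $\chi$ a nonseparating part is the same as a function $\sigma\colon Q\setminus\{0\}\to\frac12\Z$ such that $(\sigma(\tau),\sigma(\eta),\sigma(\tau'))$ is admissible for every sum. Each $\Lambda$-orbit has a unique member with $\chi=0$ and with values in $\{0,\frac12\}$ on the atoms. Let $\F_2$ be the set of these members and $\F_1$ the subset of those with no integer value. Then $N_t=|\F_t|$. In $\F_t$, the values at $\tau$ and $\eta$ leave at most $t+1$ possible values at a sum.

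\begin{lemma}\label{difference}
Let $0\ne\tau=(h,k,A)<\tau'=(h',k',A')$, and let $\mu\le\mu'$ be the numbers $h'-h$ and $k'-k$ in increasing order. Then $\tau'$ is a sum of $\tau$ and $\tau'-\tau:=(\mu,\mu',A'\setminus A)$.
\end{lemma}

\begin{proof}
Take three components of genera $h$, $\mu$, $g-1-k'$, with markings $A$, $A'\setminus A$, $[n]\setminus A'$. Let them meet in
\[
e_{12}=1+h'-h-\mu,\qquad e_{23}=1+k'-k-\mu,\qquad e_{13}=1+\min(k-h,\,k'-h')
\]
points. This is a stable curve of genus $g$ whose components have types $\tau$, $\tau'-\tau$, $\tau'^c$.
\end{proof}

In particular, every nonzero element that is not an atom is a sum. If we choose the values of $\sigma\in\F_t$ in increasing order, there are therefore at most $3$ choices at each step.

For a finite poset $V$, put $Z_t(V)=\sum_It^{|I|}$, where $I$ runs over the antichains of $V$. An antichain of size $j$ in $T$ is a sequence $0\le h_1<\dots<h_j\le k_j<\dots<k_1\le g-1$. Hence
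\begin{equation}\label{ZT}
Z_t(T)=\sum_j\binom{g+1}{2j}t^j\le(1+\sqrt t)^{g+1}.
\end{equation}

The next lemma is the key to the upper bounds. Its proof is modeled on the polynomial proof of the Sauer--Shelah lemma \cite{Smo}.

\begin{lemma}\label{antichains}
Let $\F\subseteq\F_t$ and $V\subseteq Q\setminus\{0\}$. Assume that, as $\sigma$ varies in $\F$,
\begin{enumerate}
\item $\sigma(\tau)$ takes at most $t+1$ values for each $\tau\in V$;
\item $\sigma(\tau'-\tau)$ is constant for each pair $\tau<\tau'$ in $V$.
\end{enumerate}
Then the members of $\F$ have at most $Z_t(V)$ distinct restrictions to $V$.
\end{lemma}

\begin{proof}
Fix $b$, and consider the bipartite graph whose edges are the pairs $(a,c)$ with $(a,b,c)$ admissible. If $b\in\Z$, it is a matching. Otherwise its integer vertices are leaves and its other vertices form a path. In both cases it is a forest, so every real function on its edges has the form $u(a)+v(c)$. By (2) and Lemma~\ref{difference}, if $\tau<\tau'$ lie in $V$, then on $\F$ every function of $(\sigma(\tau),\sigma(\tau'))$ is a function of $\sigma(\tau)$ plus a function of $\sigma(\tau')$.

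For each $\tau\in V$ discard one of the possible values of $\sigma(\tau)$, and take the indicator functions of the other values. There are at most $t$ of them. The real functions on the set of restrictions are spanned by the products of such indicators over subsets of $V$. By the previous paragraph, a product that involves two comparable elements is a linear combination of shorter products. So the products over antichains span, and there are at most $Z_t(V)$ of them.
\end{proof}

\subsection{Upper and lower bounds}
Put $W=\binom m{\lfloor m/2\rfloor}$, and note that $|T|=\binom{g+1}2$.

\begin{proposition}\label{upper}
\begin{enumerate}
\item As $n\to\infty$, uniformly in $g$, we have $\log N_t\le(1+o(1))\,|T|\,W\log(1+t)$.
\item As $g\to\infty$, uniformly in $n$, we have $\log N_t\le(1+o(1))\,2^mg\log(1+\sqrt t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We choose $\sigma\in\F_t$ in stages. At each stage we apply Lemma~\ref{antichains} to the set of functions that agree with the earlier choices.

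(1) We begin with the elements $(0,0,A)$. Let $q=\lceil m/3\rceil$. There are $o(W)$ sets with $|A|\le q$, so their values can be chosen in $e^{o(W)}$ ways. Each set with $q<|A|\le2q$ is a sum of two of them, and the difference of two such sets has size less than $q$. So Lemma~\ref{antichains} leaves at most $Z_t(2^{[m]})$ choices in this range. There are $o(W)$ remaining sets.

Next take the nonzero $(h,k)\in T$ in increasing order. Choose $\sigma(h,k,\emptyset)$, and apply the lemma to $\{(h,k)\}\times2^{[m]}$. All differences have the form $(0,0,A)$, so their values are known. Hypothesis (1) holds by comparison with $(h,k,\emptyset)$. Altogether $N_t\le e^{o(W)}(3Z_t(2^{[m]}))^{|T|}$, and Lemma~\ref{kleitman} gives the result.

(2) We begin with the elements $\tau=(h,k,\emptyset)$ with $1\le\ell=\ell(\tau)\le g-1$. The element $(\ell,\ell,\emptyset)$ is a sum of $\tau$ and $\tau$: join two components of genus $h$ in $k-h+1$ points, and join each of them once to a component of genus $g-1-\ell$ that carries all the markings. An admissible triple $(a,a,c)$ is determined by $c$. Indeed, either $c=2a$ is an even integer, or $c$ is within $\frac12$ of the odd integer $2a$. Hence $\sigma(\tau)=\sigma(0,\ell,\emptyset)$. (A similar symmetry argument appears in \cite[Lemma~3.9]{KP}.)

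Divide the chain of elements $(0,\ell,\emptyset)$ into at most $s$ consecutive blocks of length at most $s=\lceil\sqrt g\,\rceil$, the first of length $s$. There are at most $3^s$ choices on the first block. Each later block satisfies the hypotheses of Lemma~\ref{antichains}, by comparison with the last element of the preceding block, so it allows at most $1+ts$ choices. Thus the values with $A=\emptyset$ and $\ell\le g-1$ can be chosen in $e^{o(g)}$ ways.

The lemma now applies to the elements with $A=\emptyset$ and $\ell\ge g$. Each of them lies above an element with $\ell=g-1$, and all the differences involved have $\ell\le g-1$. Finally take the nonempty sets $A$ in increasing order, choose $\sigma(0,0,A)$, and apply the lemma to $T\times\{A\}$. We obtain $N_t\le e^{o(g)}(3Z_t(T))^{2^m}$, and \eqref{ZT} gives the result.
\end{proof}

For an integer $s\ge1$, define
\[
\rho(\tau)=\ell(\tau)-(g-1)+s\bigl(|A|-\tfrac m2\bigr),\qquad V_s=\{\tau\in Q:\ 0<\rho(\tau)\le s\}.
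\]

\begin{proposition}\label{lower}
For every $s\geq 1$ we have $N_t\ge2^{-n}Z_t(V_s)$.
\end{proposition}

\begin{proof}
Take an antichain $I\subseteq V_s$. Label each of its elements by $\frac32$ if $t=1$, and by $1$ or $\frac32$ if $t=2$. Let $\sigma$ equal the label on $I$, equal $\frac32$ strictly above an element of $I$, and equal $\frac12$ elsewhere. This gives $Z_t(V_s)$ distinct functions.

Let $\tau'=(h',k',A')$ be a sum of $\tau$ and $\eta$. Then
\[
\rho(\tau)+\rho(\eta)=\ell(\tau')-(2g-2)+s(|A'|-m)\le0.
\]
So we may assume that $\rho(\eta)\le0$, which gives $\sigma(\eta)=\frac12$. Since $\tau<\tau'$, either $\sigma(\tau)=\frac12$ or $\sigma(\tau')=\frac32$. In both cases the triple is admissible. Finally, a $\Lambda$-orbit contains at most $2^n$ of these functions, as one sees from their values on the atoms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{functions}]
Suppose first that $g^2/n$ is bounded, so that $n\to\infty$. The set $V_1$ is an antichain, so $Z_t(V_1)=(1+t)^{|V_1|}$, and
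\[
|V_1|=\sum_{(h,k)\in T}\binom{m}{\lfloor m/2\rfloor+g-h-k}.
\]
Each term has order $W$, and each is $(1+o(1))W$ if $g^2/n\to0$. Propositions~\ref{upper}(1) and~\ref{lower} give $\log N_t\asymp g^22^n/\sqrt n$, and they give the first formula of \eqref{asymptotics} for $N_t$.

Suppose next that $g^2/n\to\infty$. Fix positive integers $u$ and $K$, and take $s=2u$. Elements of $V_s$ with different sets $A$ are incomparable, since enlarging $A$ raises $\rho$ by at least $s$. By Chebyshev's inequality, at least $(1-K^{-2})2^m$ sets satisfy $\bigl||A|-\frac m2\bigr|\le K\sqrt n$. For such a set, the slice of $V_s$ is $\{(h,k)\in T:\ell_0\le h+k<\ell_0+2u\}$, with $\ell_0=g+o(g)$. It contains $(1-o(1))g/(2u)$ of the squares
\[
iu\le h<(i+1)u,\qquad\ell_0-iu\le k<\ell_0-(i-1)u\qquad(i\in\Z),
\]
and elements of different squares are incomparable. By Cauchy--Schwarz, each square has
\[
Z_t=\sum_j\binom uj^2t^j\ge\frac{(1+\sqrt t)^{2u}}{u+1}.
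\]
Proposition~\ref{lower} now gives
\[
\log N_t\ge(1-K^{-2}-o(1))\,2^mg\Bigl(\log(1+\sqrt t)-\frac{\log(u+1)}{2u}\Bigr).
\]
Letting $u$ and $K$ grow and using Proposition~\ref{upper}(2), we obtain the second formula of \eqref{asymptotics} for $N_t$.

Every sequence with $g+n\to\infty$ has a subsequence of one of these two kinds. So $\log N_t\asymp g^22^n/(g+\sqrt n)$ in general. By Theorem~\ref{main} we have $N_t/(2\,n!)\le I^{(t)}_{g,n}\le N_t$, and $\log(2\,n!)$ is negligible compared with $\log N_t$.
\end{proof}

\section{Applications}\label{applications}

We record three consequences of Theorem~\ref{main}.

\subsection{Automorphisms}

\begin{corollary}\label{automorphisms}
If $2g-2+n\ge3$, then $\Aut(\Jc_{g,n}(\sigma))$ is the stabilizer of $\sigma^{\ns}$ in $\G_{g,n}$, and it embeds in $\{\pm1\}\times S_n$. For $(g,n)=(2,0)$ the automorphism group is trivial.
\end{corollary}

\begin{proof}
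Suppose that $\omega^b(\sum a_ip_i)$ fixes $\sigma^{\ns}$. The types $(2;0,\{i\})$ give $a_i=0$, and then $b=0$ because $\chi$ is fixed. With Theorem~\ref{main} this proves the first claim. For $(2,0)$, the only nontrivial element that preserves the degree is $L\mapsto\omega^d\otimes L^{-1}$. This is the hyperelliptic involution, which acts trivially on the coarse space.
\end{proof}

Caporaso's space $\overline P_{d,g}$ \cite{Cap} is $\Jc_{g,0}(\sigma)$, where $\chi=d+1-g$ and $\sigma(\tau)$ is the average of the floor and the ceiling of $\ell(\tau)\chi/(2g-2)$; see \cite{FPV}. The group $\G_{g,0}$ permutes these functions, and it acts on $d$ by $d\mapsto\pm d+b(2g-2)$. We obtain the following statement, which for $g\ge12$ follows from \cite{BFV,CMKV}.

\begin{corollary}
Let $g,g'\ge2$. Then $\overline P_{d,g}\cong\overline P_{d',g'}$ if and only if $g=g'$ and $d'\equiv\pm d\pmod{2g-2}$. The group $\Aut(\overline P_{d,g})$ has order $2$ if $g\ge3$ and $g-1$ divides $d$, and it is trivial otherwise.
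\end{corollary}

\subsection{Melo's question}
The list \eqref{list} was found in \cite[Section~6.2]{KP} for isomorphisms over $\Mb_{g,n}$. We check that abstract isomorphisms do not enlarge it.

\begin{corollary}\label{melo}
There exist two non-isomorphic stacks $\Jb_{g,n}(\phi)$ if and only if $(g,n)$ is not in \eqref{list}.
\end{corollary}

\begin{proof}
By Theorem~\ref{main} we must decide when $\G_{g,n}$ acts transitively on the chambers of Section~\ref{polytopebackground}. We write $\{x\}$ for the fractional part of $x$.

If $n=0$, there is one chamber for each $\chi$ prime to $2g-2$. The orbits form the set $(\Z/(2g-2))^\times/\{\pm1\}$, which is a point exactly for $g\le4$. From now on let $n\ge1$.

If $g\ge2$, the interval containing $y$ in the proof of Theorem~\ref{polytopes}, taken up to $y\mapsto1-y$, is an invariant of the orbit. It takes more than one value exactly when $g\ge3$, and it is a complete invariant when $n=1$.

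If $g=2$ and $n\ge2$, normalize so that $0<y<\frac12$. The number of $i\in[n]$ with $\{x_i\}<1-2y$ is then an invariant. It equals $n$ near a point where all $x_i=(1-2y)/n$. It also takes smaller values, since $x_1$ can be chosen freely.

If $g=1$, the integer $q=\sum\{x_i\}$ is an invariant up to $q\mapsto n-q$. For $n\ge2$ it takes all the values $1,\dots,n-1$, so there are at least two orbits when $n\ge4$. For $n=2,3$ the only hyperplanes are $x_i\in\Z$, so the invariant is complete and there is one orbit. For $n=1$ there is one chamber in each degree, and again one orbit.
\end{proof}

\section{Appendix: Two counting lemmas}

We prove here two known results used in Sections~\ref{countpolytopes} and~\ref{countfunctions}. The first was used by Zuev \cite{Zuev}. A \emph{flat} of an arrangement is an intersection of some of its hyperplanes, the ambient space included.

\begin{lemma}\label{flats}
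A finite arrangement cuts a nonempty open convex set $\Omega$ into at least as many chambers as there are flats meeting $\Omega$.
\end{lemma}

\begin{proof}
Both numbers are $1$ for the empty arrangement. Adding a hyperplane $H$ raises the number of chambers by the number of chambers of the arrangement induced on $H\cap\Omega$. It raises the number of flats by at most the number of flats of that arrangement. We conclude by induction on the dimension.
\end{proof}

For $t=1$ the second lemma is Kleitman's theorem \cite{Kle}. The proof is by the container method of Kleitman--Winston and Sapozhenko, as in \cite{BTW}.

\begin{lemma}\label{kleitman}
For fixed $t\ge1$ and $W=\binom m{\lfloor m/2\rfloor}$, we have $\log Z_t(2^{[m]})\le(1+o(1))\,W\log(1+t)$.
\end{lemma}

\begin{proof}
Put $\Delta=m^{3/4}$ and let $I$ be an antichain. Start with $I_0=\emptyset$ and $R=2^{[m]}$. As long as some $A\in I\cap R$ is comparable with more than $\Delta$ other members of $R$, add $A$ to $I_0$ and delete from $R$ all sets comparable with $A$, including $A$. At the end $|I_0|\le2^m/\Delta$, and $I_0$ determines $R$. Moreover $I\setminus I_0$ lies in the set $U$ of members of $R$ that are comparable with at most $\Delta$ others in $R$.

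Let $U'=\{A\in U:|A|\ge m/3\}$, so that $|U\setminus U'|=o(W)$. A random maximal chain contains a given $A\in U'$ with probability at least $1/W$. Given this, it contains a given member of $U'$ below $A$ with probability at most $3/m$. So $A$ is the lowest member of $U'$ on the chain with probability at least $(1-3\Delta/m)/W$. These events are disjoint, whence $|U|\le(1+o(1))W$.

Therefore $Z_t(2^{[m]})\le(1+t)^{(1+o(1))W}\sum_{I_0}t^{|I_0|}$. The sum runs over families of at most $2^m/\Delta$ sets, so it is $\exp(O(2^m\Delta^{-1}\log\Delta))=e^{o(W)}$.
\end{proof}

\begin{thebibliography}{CMKV17}

\bibitem[Alp13]{Alp} J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013).

\bibitem[BFV12]{BFV} G.~Bini, C.~Fontanari and F.~Viviani, \emph{On the birational geometry of the universal Picard variety}, Int. Math. Res. Not. (2012), 740--780.

\bibitem[BL92]{BL} C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, Springer, 1992.

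\bibitem[BTW16]{BTW} J.~Balogh, A.~Treglown and A.~Z.~Wagner, \emph{Applications of graph containers in the Boolean lattice}, Random Structures Algorithms \textbf{49} (2016).

\bibitem[Cap94]{Cap} L.~Caporaso, \emph{A compactification of the universal Picard variety over the moduli space of stable curves}, J. Amer. Math. Soc. \textbf{7} (1994), 589--660.

\bibitem[CMKV15]{CMKVlocal} S.~Casalaina-Martin, J.~L.~Kass and F.~Viviani, \emph{The local structure of compactified Jacobians}, Proc. Lond. Math. Soc. \textbf{110} (2015), 510--542.

\bibitem[CMKV17]{CMKV} S.~Casalaina-Martin, J.~L.~Kass and F.~Viviani, \emph{The singularities and birational geometry of the compactified universal Jacobian}, Algebr. Geom. \textbf{4} (2017); arXiv:1408.3494.

\bibitem[DM69]{DM} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

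\bibitem[Fav24]{Fava} M.~Fava, \emph{On a combinatorial classification of fine compactified universal Jacobians}, arXiv:2403.17871.

\bibitem[FPV25]{FPVfamilies} M.~Fava, N.~Pagani and F.~Viviani, \emph{A new class of compactified Jacobians for families of reduced curves}, preprint, 2025.

\bibitem[FPV26]{FPV} M.~Fava, N.~Pagani and F.~Viviani, \emph{A complete classification of modular compactifications of the universal Jacobian}, arXiv:2603.05455.

\bibitem[GMP19]{GMP} S.~C.~Gutekunst, K.~M\'esz\'aros and T.~K.~Petersen, \emph{Root cones and the resonance arrangement}, arXiv:1903.06595.

\bibitem[Has05]{Has} B.~Hassett, \emph{Classical and minimal models of the moduli space of curves of genus two}, Geometric methods in algebra and number theory, Progr. Math. \textbf{235}, Birkh\"auser, 2005.

\bibitem[KKS95]{KKS} J.~Kahn, J.~Koml\'os and E.~Szemer\'edi, \emph{On the probability that a random $\pm1$-matrix is singular}, J. Amer. Math. Soc. \textbf{8} (1995), 223--240.

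\bibitem[Kle69]{Kle} D.~Kleitman, \emph{On Dedekind's problem: the number of monotone Boolean functions}, Proc. Amer. Math. Soc. \textbf{21} (1969).

\bibitem[KP19]{KP} J.~L.~Kass and N.~Pagani, \emph{The stability space of compactified universal Jacobians}, Trans. Amer. Math. Soc. \textbf{372} (2019); arXiv:1707.02284.

\bibitem[Mas14]{Mas} A.~Massarenti, \emph{The automorphism group of $\overline M_{g,n}$}, J. Lond. Math. Soc. \textbf{89} (2014); arXiv:1110.1464.

\bibitem[OS79]{OS} T.~Oda and C.~S.~Seshadri, \emph{Compactifications of the generalized Jacobian variety}, Trans. Amer. Math. Soc. \textbf{253} (1979), 1--90.

\bibitem[Pri67]{Prill} D.~Prill, \emph{Local classification of quotients of complex manifolds by discontinuous groups}, Duke Math. J. \textbf{34} (1967).

\bibitem[PT23]{PT} N.~Pagani and O.~Tommasi, \emph{Geometry of genus one fine compactified universal Jacobians}, Int. Math. Res. Not. (2023); arXiv:2012.09142.

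\bibitem[Smo97]{Smo} R.~Smolensky, \emph{Well-known bound for the VC-dimension made easy}, Comput. Complexity \textbf{6} (1996/97).

\bibitem[TV06]{TV} T.~Tao and V.~Vu, \emph{On random $\pm1$ matrices: singularity and determinant}, Random Structures Algorithms \textbf{28} (2006), 1--23.

\bibitem[Viv26]{Viv} F.~Viviani, \emph{On the projectivity of compactified universal Jacobians}, arXiv:2608.21994.

\bibitem[Zue89]{Zuev} Yu.~A.~Zuev, \emph{Asymptotics of the logarithm of the number of threshold functions of the algebra of logic}, Soviet Math. Dokl. \textbf{39} (1989).

\end{thebibliography}

\end{document}
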